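\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\qfa}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\lt}{\operatorname{lt}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prob}{Problem}
\newtheorem{definition}{Definition}
\newtheorem{open}{Open Problem}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}

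\begin{frontmatter}

\title{Injectivity of Quantum Finite Automata is Undecidable for Two States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{keyword}
Quantum finite automata; injectivity; undecidability; Hilbert's tenth problem; quaternions; strong approximation.
\end{keyword}

\begin{abstract}
A measure-once quantum finite automaton is \emph{injective} if no two input words have the same acceptance probability. Bell and Hirvensalo proved that injectivity is undecidable for $8$ states, with rational matrices and a real algebraic initial vector. We prove that it is undecidable for $2$ states, which is optimal. The alphabet is fixed, the unitary matrices have Gaussian rational entries, the projection is $\mathrm{diag}(1,0)$ and the initial vector is $(\sqrt3/2,1/2)^T$. For real rational matrices we obtain $3$ states, which is again optimal. If the initial vector must also be rational, then $4$ states suffice, where the earlier bound was of the order $8^{4^{3^5}}$. The reduction is from Hilbert's tenth problem and uses the behaviour of rational unit quaternions at many primes simultaneously. It needs a large alphabet, and a separate short argument gives $4$ states and $13$ letters with an algebraic initial vector.
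\end{abstract}

\end{frontmatter}

\section{Introduction}

A Measure-Once Quantum Finite Automaton (QFA), in the sense of Moore and Crutchfield \cite{MC}, starts from a unit vector $u$, applies a unitary matrix $X_a$ for each input letter $a$, and finishes with a measurement given by an orthogonal projection $P$. It thus accepts a word $w=w_1\cdots w_k$ with probability
\[
\qfa(w)=\|PX_{w_k}\cdots X_{w_1}u\|^2 .
\]
The dimension of $u$ is the number of states, so the memory of a two-state QFA is a single qubit.

The first undecidability results for this model concerned thresholds. Blondel, Jeandel, Koiran and Portier \cite{BJK05} showed that one can decide whether some word has $\qfa(w)>\lambda$, but not whether some word has $\qfa(w)\geq\lambda$. Hirvensalo \cite{Hir} reduced the size of the automata needed for the second result.

We study the \emph{injectivity problem}, which asks whether the function $w\mapsto\qfa(w)$ is one-to-one. It descends from the freeness problem for matrix semigroups, which is undecidable over $\N^{3\times3}$ \cite{KBS91,CHK99}, already for $13$ generators \cite{CN12}, and over $2\times2$ matrices of rational quaternions \cite{BP08}. Bell, Chen and Jackson \cite{BCJ16} proved injectivity undecidable for weighted and probabilistic automata. For QFA, Bell and Hirvensalo obtained undecidability with $32$ states \cite{BH19}, and then with $8$ states and $17$ letters \cite{BH21}, using rational matrices and a real algebraic initial vector. They needed $9$ states for the related \emph{ambiguity problem}, and a number of states of the order $8^{4^{3^5}}$ for injectivity with a rational initial vector. We know of no later improvement of these bounds.

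The proofs in \cite{BH19,BH21} store the two words of a Post correspondence problem in two commuting free monoids. This is impossible with one qubit, since only scalars commute with two noncommuting unitary $2\times2$ matrices. A similar obstacle was known for general $2\times 2$ matrices \cite{CHK99}, yet Quartz, Shevchenko, De~Sterck and Liu \cite{QSDL26} recently proved that mortality is undecidable for $2\times2$ integer matrices. Their generators are built from translations and digit deletions and are not unitary. Injectivity also poses a difficulty of its own: on a negative instance we must separate \emph{all} pairs of words, including those which encode nothing.

We show that injectivity and ambiguity are undecidable for two states. The following table lists the numbers of states for which we prove injectivity undecidable. Here $k_0$ is an absolute constant, which is large and which we do not estimate.

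\begin{center}
\begin{tabular}{|l|l|c|l|l|}
\hline
matrix entries & initial vector & letters & states & \\
\hline
$\Q(\ii)$ & $(\sqrt3/2,1/2)^T$ & $k_0$ & $2$ (optimal) & Theorem~\ref{main}\\
$\Q$ & real algebraic & $k_0$ & $3$ (optimal) & Corollary~\ref{three}\\
$\Q$ & real algebraic & $13$ & $4$ & Theorem~\ref{thirteen}\\
$\Q$ & rational & $k_0$ & $4$ & Theorem~\ref{rational}\\
\hline
\end{tabular}
\end{center}

A rational unit quaternion is an element of $\SL_2(\Q_p)$ for every odd prime $p$, and by strong approximation we may prescribe its behaviour at finitely many primes almost independently. Different primes can therefore do the work for which earlier proofs used different blocks of a direct sum. In Section~\ref{sec-dioph} we express a Diophantine equation by the condition that a product of quaternions has no denominators at certain primes. In Section~\ref{sec-map} we turn this condition into a coincidence between two words. The automata are built in Sections~\ref{sec-main} and~\ref{sec-rat}.

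Several ideas are borrowed. Multiplication is defined by commutation and letter counting, following B\"uchi and Senger \cite{BS88}. The use of radicals to store several rationals in one probability is from \cite{BH19,BH21}. Our leading-term calculations are a form of $p$-adic ping-pong \cite{Tits}, and the encoding of control states by changes of coordinates which a prime can check also appears in \cite{QSDL26}. The alternating choices in Lemma~\ref{complete} were suggested by stable intersections of Cantor sets \cite{MY01}.

\section{Notation}\label{sec-not}

We let $\N=\{0,1,\ldots\}$. The length of a word $w$ is $|w|$, the number of occurrences of a letter $c$ in it is $|w|_c$, and $\varepsilon$ is the empty word. The complex imaginary unit is $\ii$, and $e_1,e_2$ are the standard basis columns.

\subsection*{Quaternions}

The \emph{norm} of a quaternion $a+b\qi+c\qj+d\qk$ is $a^2+b^2+c^2+d^2$, and $\langle\cdot,\cdot\rangle$ is the corresponding inner product. Let $\Gamma$ be the group of rational quaternions of norm $1$.

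For an odd prime $p$, let $\Z_p\subset\Q_p$ be the $p$-adic integers and numbers. Put $G_p=\SL_2(\Q_p)$ and $O_p=\SL_2(\Z_p)$, and let $K_p$ be the normal subgroup of $O_p$ consisting of the matrices congruent to $I$ modulo $p$. Elements of $O_p$ are called \emph{integral}. We omit the subscript when the prime is clear, and we write
\begin{gather*}
g=\mat{p^{-1}}{0}{0}{p},\qquad L_t=\mat{1}{0}{t}{1}\quad(t\in\Z),\qquad E=\mat{1}{0}{0}{0},\\
J=\mat{0}{-1}{1}{0},\qquad H=\mat{1}{-2}{1}{-1},\qquad H^{-1}=\mat{-1}{2}{-1}{1}.
\end{gather*}

By Hensel's lemma there are $a,b\in\Z_p$, computable to any precision, with $a^2+b^2=-1$. Send $\qi$ to $J$ and $\qj$ to $\smat{a}{b}{b}{-a}$, and then conjugate by $\smat{1}{1}{0}{1}$. This identifies the quaternions over $\Z_p$ with $\Z_p^{2\times2}$, so that the norm becomes the determinant and $\qi$ becomes $H$. We regard $\Gamma$ as a subgroup of each $G_p$ in this way, and say that $\gamma$ lies in a set $U\subseteq G_p$ \emph{at $p$}.

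An element of $\Gamma$ is integral at $p$ exactly when $p$ divides none of the denominators of its coordinates. These denominators are never divisible by $4$, because a sum of four squares which are not all even is not divisible by $8$. Consequently,
\begin{equation}\label{rigid}
\text{if $\gamma\in\Gamma$ is integral at all odd primes and lies in $K$ at $5$, then $\gamma=1$,}
\end{equation}
since the coordinates of such a $\gamma$ belong to $\{0,\pm\frac12,\pm1\}$.

We need two classical facts, strong approximation and cocompactness; see \cite[Chapters III and IV]{Vig} or \cite[Chapters 27 and 28]{Voight}.

\begin{theorem}\label{strong}
Let $p_0$ be an odd prime. For every odd prime $p\neq p_0$ let $U_p\subseteq G_p$ be nonempty, compact and open, with $U_p=O_p$ for all but finitely many $p$. Then the set of $\gamma\in\Gamma$ lying in every $U_p$ is nonempty. If all the $U_p$ are subgroups, then this set is a discrete cocompact subgroup of $G_{p_0}$.
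\end{theorem}

\subsection*{Linear algebra over the $p$-adic numbers}

The \emph{depth} $\delta(X)=\delta_p(X)$ of $X\in G$ is the least $n\in\N$ such that $p^nX$ has entries in $\Z_p$. The \emph{leading term} $\lt(X)$ is the nonzero matrix $p^{\delta(X)}X \bmod p$. For $n\in\N$ put $B(n)=Kg^nK$. In particular $B(0)=K$.

\begin{lemma}\label{depth}
Let $X,Y,X',Y'\in G$.
\begin{enumerate}
\item[i)] We have $\delta(X^{-1})=\delta(X)$, and $\lt(X^{-1})$ is the adjugate of $\lt(X)$. If $\lt(X)\lt(Y)\neq0$, for instance if $X$ or $Y$ is integral, then $\delta(XY)=\delta(X)+\delta(Y)$ and $\lt(XY)=\lt(X)\lt(Y)$.
\item[ii)] For $n\geq1$, the set $B(n)$ consists of the elements of depth $n$ with leading term $E$, and $B(n)L_t=B(n)$. For all $m,n$ we have $B(m)B(n)=B(m+n)$.
\item[iii)] If $XY=X'Y'$, $\delta(X)=\delta(X')$ and $\delta(XY)=\delta(X)+\delta(Y)=\delta(X')+\delta(Y')$, then $X^{-1}X'$ is integral.
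\end{enumerate}
\end{lemma}

\begin{proof}
Part i) follows from the definitions. If $X$ has depth $n\geq1$ and leading term $E$, then $X_{11}\in p^{-n}(1+p\Z_p)$ and
\[
X=\mat{1}{0}{X_{21}/X_{11}}{1}\mat{X_{11}}{0}{0}{X_{11}^{-1}}\mat{1}{X_{12}/X_{11}}{0}{1}\in B(n).
\]
The rest of ii) follows from i). For iii), recall that $G$ acts on a tree in which $O$ is the stabilizer of a vertex $o$, and the distance from $o$ to $Xo$ is $2\delta(X)$ \cite[Chapter II]{Serre}. Both $Xo$ and $X'o$ lie on the path from $o$ to $XYo$, at the same distance from $o$. Hence they are equal.
\end{proof}

\begin{lemma}\label{peak}
Let $U=k_1g^mk_2$ and $V=k_3g^nk_4$ with $m,n\in\N$ and $k_i\in K$, and let $Y\in O$. If $UYV$ is integral, then $m=n$. If $m=n$, then $UYV$ is integral when $(k_2Yk_3)_{11}\equiv0\pmod{p^{2n}}$, and otherwise its leading term is a nonzero multiple of $E$.
\end{lemma}

\begin{proof}
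If $UYV$ is integral, then $\delta(U)=\delta((YV)^{-1})=\delta(V)$. The second claim follows from $g^n\smat{a}{b}{c}{d}g^n=\smat{p^{-2n}a}{b}{c}{p^{2n}d}$.
\end{proof}

A \emph{horizontal line} modulo $p^N$ is the span in $(\Z/p^N\Z)^2$ of a vector $(1,t)^T$ with $p\mid t$. Let $T\subset K$ be the set of elements congruent to $L_p$ modulo $p^2$.

\begin{lemma}\label{trans}
If $X\in T$ and $N\geq1$, then any horizontal line modulo $p^N$ can be mapped to any other by a power $X^m$ with $m\in\N$.
\end{lemma}

\begin{proof}
As $p$ is odd, the binomial theorem and induction give $X^{p^{j-1}}\equiv L_{p^j}\pmod{p^{j+1}}$ for $j\geq1$. Modulo $p^{j+1}$ this power replaces $t$ by $t+p^j$. We can thus correct the base $p$ digits of $t$ one after another.
\end{proof}

Theorem~\ref{strong} gives no control at $p_0$. The next lemma, a standard kind of mixing statement, supplies it.

\begin{lemma}\label{mix}
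Let $p_0$ and the sets $U_p$ be as in Theorem~\ref{strong}. There is $n_0$ such that, for all $n\geq n_0$ and all $X\in G_{p_0}$, some $\gamma\in\Gamma$ lies in every $U_p$ and lies in $XB(n)$ at $p_0$.
\end{lemma}

\begin{proof}
Take $\gamma_0\in\Gamma$ in every $U_p$, and let $\Lambda$ be the group of $\lambda\in\Gamma$ with $\lambda U_p=U_p$ for all odd $p\neq p_0$. The stabilizer of $U_p$ is a compact open subgroup, so $\Lambda$ is discrete and cocompact in $G=G_{p_0}$. It suffices to show that $\Lambda XB(n)=G$, for then $\Lambda\gamma_0$ meets $XB(n)$.

The compact space $\Lambda\backslash G$ has a finite $G$-invariant measure of full support. It has finitely many $K$-orbits, each open and closed. The image $Y_n$ of $XB(n)$ is a union of such orbits, and $Y_{n+1}=Y_ngK$. Hence $Y_{n+e}=Y_n$ for some $n$ and some $e\geq1$. Now $Y_ng^e\subseteq Y_n$, and these open and closed sets have equal measure, so they are equal. Thus $Y_n$ is invariant under $K$ and $g^{\pm e}$. These generate $G$, because every upper or lower unitriangular matrix is conjugate into $K$ by a power of $g^e$. So $Y_n$ is the whole space, and so are all later terms. There are only finitely many possibilities for $Y_0$, which makes the bound uniform in $X$.
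\end{proof}

\section{Quantum finite automata and Diophantine equations}\label{sec-qfa}

\begin{definition}
An $n$-state QFA over an alphabet $\Sigma$ is a triple $\qfa=(P,\{X_a\mid a\in\Sigma\},u)$ consisting of an orthogonal projection, a family of unitary matrices and a unit vector, all in dimension $n$. Its acceptance probability on $w=w_1\cdots w_k$ is $\qfa(w)=\|PX_{w_k}\cdots X_{w_1}u\|^2$.
\end{definition}

The following problems are those of \cite{BH21}. All entries are assumed to be algebraic.

\begin{prob}[Injectivity]
Given $\qfa$, decide whether $\qfa(v)=\qfa(w)$ implies $v=w$ for all $v,w\in\Sigma^*$.
\end{prob}

\begin{prob}[Ambiguity]
Given $\qfa$, decide whether it is \emph{unambiguous}, that is, whether $X\mapsto\|PXu\|^2$ is one-to-one on the semigroup generated by the $X_a$.
\end{prob}

A negative answer to either problem is witnessed by two words, so both belong to $\Pi^0_1$. We reduce from Hilbert's tenth problem in the following form, which is obtained from the Davis--Putnam--Robinson--Matiyasevich theorem by introducing a variable for each subterm.

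\begin{theorem}[\cite{Mat}]\label{dprm}
For every recursively enumerable set $\cK\subseteq\N$ there is a finite system of equations in variables $\xi_1,\ldots,\xi_d$, each either linear with integer coefficients or of the form $\xi_k=\xi_i\xi_j$, such that $n\in\cK$ if and only if the system has a solution in $\N^d$ with $\xi_1=n$.
\end{theorem}

We fix a $\Sigma^0_1$-complete set $\cK$ and such a system for the rest of the paper.

\section{From Diophantine equations to integral products}\label{sec-dioph}

In this section the quaternions are constrained only by open conditions at finitely many primes. This leaves us free to impose further conditions at other primes later.

\begin{lemma}\label{dioph}
There are a finite set $S$ of primes $p>3$ with $p\equiv3\pmod4$, finite alphabets $A_0\subseteq A$, a prefix-free regular language $\cL\subseteq A^+$, and nonempty compact open sets $U_{c,p}\subseteq G_p$ for $c\in A$ and $p\in S$, with the following properties. The sets $U_{c,p}$ depend computably on two integers $n\geq0$ and $Q\geq1$, and are independent of them when $c\in A_0$. Suppose that $\psi:A^*\to\Gamma$ is an injective morphism, that $\psi(c)\in U_{c,p}$ for all $c$ and $p$, and that $Q\psi(c)$ has integer coordinates for all $c\in A_0$. Then
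\[
n\in\cK\iff\text{there is $w\in\cL$ such that $\psi(w)$ is integral at every $p\in S$.}
\]
\end{lemma}

\begin{proof}
All the primes chosen below are distinct, exceed $3$ and are congruent to $3$ modulo $4$. Together they form $S$.

\medskip\noindent\textbf{Multiplications.} Give each equation $\xi_k=\xi_i\xi_j$ its own prime $p$ and its own seven letters $\s a,\s b,\s d,\s e,\s f,\s s,\s t$. All these letters form $A_0$. The sets $U_{c,p}$ are
\[
\smat{2}{0}{0}{1/2}K\text{ for }\s b,\qquad B(1)\text{ for }\s d,\s f,\qquad JK\text{ for }\s e,\qquad T\text{ for }\s s,\s t,
\]
and $K$ for $\s a$ and for every other letter of $A$.

A \emph{window} is a language $W(Z)=\s f^*\s e\,\s s^*Z\,\s t^*\s d^*$. Let $\kappa=|\SL_2(\F_p)|$. The equation receives a list of $2\kappa+1$ windows: first $W(\{\s a,\s b\}^*)$, then $\kappa$ copies of $W(\s a^*\s b)$, then $\kappa$ copies of $W(\{\varepsilon\})$. We want the words chosen from them to be
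\begin{equation}\label{windows}
\s f^N\s e\,\s s^{m'}x\,\s t^m\s d^N,\qquad
\s f^N\s e\,\s s^{m'}y\,\s t^m\s d^N,\qquad
\s f^N\s e\,\s s^{m'}\s t^m\s d^N,
\end{equation}
respectively, with the same $m$ and $m'$ throughout the list, and with
\begin{equation}\label{counts}
y=\s a^{\xi_i}\s b,\qquad |x|_{\s b}=\xi_j,\qquad |x|_{\s a}=\xi_k,\qquad N=Q(|x|+|y|).
\end{equation}
These requirements are linear equations in the $\xi$'s and the letter counts of the individual windows.

Join the lists into a single list $W_1,\ldots,W_\nu$. Introduce a variable $\eta_{j,c}$ for the intended number of letters $c\in A_0$ in the $j$th window. Let $\mathcal E$ be the linear system consisting of the requirements just described, the linear equations of Theorem~\ref{dprm}, and $\xi_1=n$. Denote its variables, both the $\xi$'s and the $\eta$'s, by $\theta_1,\ldots,\theta_h$.

\medskip\noindent\textbf{Linear equations.} With new letters $\s l_i,\s r_i$ for $0\le i\le h$, put
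\[
\cL=\s l_0\,\s l_1^*\cdots\s l_h^*\;C_0W_1C_1\cdots W_\nu C_\nu\;\s r_h^*\cdots\s r_1^*\,\s r_0 ,
\]
where the languages $C_j$, over further new letters, are defined below. A \emph{balance at $j$} assigns to each letter $c$ a weight $\omega(c)\in\N$, which is zero on the letters of $C_0,\ldots,C_\nu$. It asserts that the parts of a word before and after its factor from $C_j$ have equal total weight.

We first use balances at $0$ asserting that $|w|_{\s l_i}=|w|_{\s r_i}$ for $1\le i\le h$, and we call this number $\theta_i$. Any integer affine form in the $\theta_i$ can now be included in a balance, by placing its positive coefficients on the $\s l_i$ and the absolute values of its negative coefficients on the $\s r_i$. The index $0$ carries the constant term. We add a balance at $0$ for each equation of $\mathcal E$. Finally, if $w_i$ denotes the factor of $w$ from $W_i$, we add for each $c\in A_0$ and $0\leq j\leq\nu$ the balance at $j$ which reads
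\[
\sum_{i\leq j}\bigl(|w_i|_c-\eta_{i,c}\bigr)=\sum_{i>j}\bigl(|w_i|_c-\eta_{i,c}\bigr).
\]
Subtracting consecutive equations gives $|w_j|_c=\eta_{j,c}$. So the balances together say that the $\theta_i$ are well defined, solve $\mathcal E$, and record the true letter counts of the windows.

Give each balance its own prime $\sigma$ and two letters $\s e_\sigma,\s t_\sigma$. Let $C_j$ be the concatenation of the languages $\s e_\sigma\s t_\sigma^*$ over all balances at $j$. At $\sigma$ we prescribe $JK$ for $\s e_\sigma$, $T$ for $\s t_\sigma$, and $B(\omega(c))$ for every other letter $c$. This completes the construction. Only the weights of the $\s l_i$ and $\s r_i$ depend on $n$ and $Q$.

\medskip\noindent\textbf{An integral product gives a solution.} Let $w\in\cL$ with $\psi(w)$ integral at $S$. At the prime $\sigma$ of a balance,
\begin{equation}\label{balance}
\psi(w)=U\psi(\s e_\sigma)\psi(\s t_\sigma)^{m_\sigma}V,\qquad U\in B(n_1),\quad V\in B(n_2),
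\end{equation}
where $n_1,n_2$ are the two total weights. Lemma~\ref{peak} gives $n_1=n_2$. Thus all balances hold, and it remains to check each equation $\xi_k=\xi_i\xi_j$.

Work at its prime $p$, and let $X_1,X_2,X_3$ be the images of the three words in \eqref{windows}. By Lemma~\ref{peak}, each $X_e$ is integral or has a nonzero multiple of $E$ as its leading term. We have $\psi(w)\in KX_1Y_2Y_3$, where $Y_e$ is a product of $\kappa$ copies of $X_e$ and some elements of $K$. If $X_e$ is integral, then $Y_e\in K$ by the choice of $\kappa$. Otherwise $\lt(Y_e)$ is a nonzero multiple of $E$. It follows that $X_1$ is integral, since otherwise $\lt(\psi(w))$ would be a multiple of $E$. Then $Y_2Y_3$ is integral, and for the same reason so are $X_2$ and $X_3$.

Write $R=\psi(\s t^m\s d^N)=k_0g^Nk_0'$ with $k_0,k_0'\in K$. The matrices $X_3^{-1}X_1=R^{-1}\psi(x)R$ and $X_3^{-1}X_2=R^{-1}\psi(y)R$ are integral. Hence $k_0^{-1}\psi(x)k_0$ and $k_0^{-1}\psi(y)k_0$ are upper triangular modulo $p^{2N}$, and so
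\[
\det\bigl(\psi(xy)-\psi(yx)\bigr)\in p^{2N}\Z_p .
\]
This determinant is the norm of a difference of two unit quaternions, so it is a rational number in $[0,4]$. Put $l=|x|+|y|\geq1$. Multiplying the determinant by $Q^{2l}$ gives a nonnegative integer which is divisible by $p^{2N}$ and is at most $4Q^{2l}<p^{2Ql}=p^{2N}$. It is therefore zero. Thus $\psi(xy)=\psi(yx)$, and $xy=yx$ by injectivity. Commuting words are powers of a common word, and $y$ contains only one $\s b$. Hence $x=y^{\xi_j}$, and counting letters $\s a$ gives $\xi_k=\xi_i\xi_j$.

\medskip\noindent\textbf{A solution gives an integral product.} Take a solution with $\xi_1=n$. For each multiplication put $y=\s a^{\xi_i}\s b$ and $x=y^{\xi_j}$, and define $N$ by \eqref{counts}. Modulo its prime $p$, the matrix $\psi(y)$ is diagonal with distinct eigenvalues. By Hensel's lemma it preserves a horizontal line $\Xi$ modulo $p^{2N}$, and so does $\psi(x)$.

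Write $\psi(\s f^N)=k_1g^Nk_2$ and $\psi(\s d^N)=k_3g^Nk_4$. The vectors $k_3e_1$ and $(k_2\psi(\s e))^{-1}e_2$ span horizontal lines. By Lemma~\ref{trans}, choose $m$ so that $\psi(\s t)^m$ maps the first line to $\Xi$, and $m'$ so that $\psi(\s s)^{m'}$ maps $\Xi$ to the second. By Lemma~\ref{peak}, all three words in \eqref{windows} now have integral images at $p$. The letters outside these windows lie in $K$ at $p$, so $\psi(w)$ will be integral at $p$ however $w$ is completed.

Choose the exponents of the $\s l_i$ and $\s r_i$ so that all balances hold. It remains to choose the $m_\sigma$. Fix $\sigma$ and temporarily set all the other such exponents to zero. Applied to \eqref{balance} as above, Lemmas~\ref{peak} and~\ref{trans} give a value of $m_\sigma$ for which $\psi(w)$ is integral at $\sigma$. Every $\psi(\s t_{\sigma'})$ lies in $K$ at $\sigma$, so its $\sigma^j$th powers tend to $I$ there. Integrality at $\sigma$ is therefore preserved if all these exponents are changed by multiples of a sufficiently high power of $\sigma$. The Chinese remainder theorem gives exponents which work for every $\sigma$ at once.
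\end{proof}

\section{A mapping from words to rational points of the sphere}\label{sec-map}

Given $\gamma_a\in\Gamma$ for the letters $a$ of an alphabet $\Sigma$, write $\gamma_w=\gamma_{w_1}\cdots\gamma_{w_k}$ for $w=w_1\cdots w_k$, and define a rational point of the unit sphere by
\[
\gamma_w\,\qi\,\gamma_w^{-1}=x_w\qi+y_w\qj+z_w\qk .
\]
This section proves the following statement.

\begin{theorem}\label{core}
There are a finite alphabet $\Sigma$, an odd prime $q$, and an algorithm which computes from $n\in\N$ elements $\gamma_a\in\Gamma$, $a\in\Sigma$, such that:
\begin{enumerate}
\item[i)] each $\gamma_a$ is integral at $5$ and congruent to a power of $\qi$ modulo $5$;
\item[ii)] $\delta_q(\gamma_a)\geq1$ for all letters $a$, and $\delta_q(\gamma_{vw})=\delta_q(\gamma_v)+\delta_q(\gamma_w)$ for all words $v,w$;
\item[iii)] if $n\in\cK$, then $\gamma_w=\gamma_v\qi$ for some $v,w\in\Sigma^+$;
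\item[iv)] if $n\notin\cK$, then the map $w\mapsto(x_w,z_w)$ is injective on $\Sigma^*$.
\end{enumerate}
\end{theorem}

In the relation of iii), the word $w$ spells out a word of $\cL$, whereas $v$ uses only letters that are integral at $S$. Five auxiliary primes are needed. The prime $q$ identifies the first letter of a word, up to a few exceptions. The primes $r$ and $\pi$ keep unwanted letters out of $v$, and a comparison of $\rho$ with $q$ forces $w$ to follow an automaton for $\cL$. The prime $\ell$ provides the freedom needed to complete the relation.

\subsection{The alphabet}\label{sec-alph}

Take a deterministic automaton for $\cL$ with states $1,\ldots,\mu$ and initial state $1$. As $\cL$ is prefix-free, we may assume that $\mu$ is the only accepting state. Add a new state $0$. The primes $r,\pi,\rho,\ell,q$ will be distinct, outside $S$, greater than $3$ and congruent to $3$ modulo $4$. Choose the first four now, with $\rho>\mu$. At $r$, let $K'$ be the normal subgroup of $O$ consisting of the matrices congruent to $I$ modulo $r^3$. Note that $g^{-1}K'g\subseteq K$.

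We form a graph on the states $0,\ldots,\mu$ whose edges have \emph{labels} in $\Gamma$. The table gives the edges, and the sets in which their labels must lie at $r$, $\pi$, $5$ and $\ell$. The integer $M\geq1$ is chosen below.

\begin{center}
{\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
label & edges & at $r$ & at $\pi$ & at $5$ & at $\ell$\\
\hline
$\alpha$ & $0\to1$ & $gK'$ & $K$ & $K$ & $B(M)$\\
$\beta$ & $0\to0$ & $g^2K'H^{-1}$ & $JH^{-1}K$ & $KH^{-1}$ & $K$\\
$\psi(c)$, $c\in A$ & $c$-transitions & $K'$ & $B(1)$ & $K$ & $K$\\
$\tau_C$ & $\mu\to0$ & $C$ & $JK$ & $K$ & $K$\\
$\chi_C$ & $0\to0$ & $K'$ & $C$ & $K$ & $K$\\
\hline
$f\in F_1\cup F_2$ & $0\to0$ & $K'$ & $K$ & $K$ & $B(2M)$\\
$f\in F_3$ & $0\to0$ & $K'$ & $K$ & $K$ & $B(M)H^{-1}$\\
\hline
\end{tabular}}
\end{center}

There is one label $\tau_C$ for each of the finitely many cosets $C=XK'$ contained in $K'gK'$ at $r$. There is one label $\chi_C$ for each coset $C=XK$ contained in $B(1)$ at $\pi$. We also require $\psi(c)\in U_{c,p}$ for $p\in S$. Apart from this, all labels must be integral at all odd primes other than $r,\pi,\rho,\ell,q$.

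To state the conditions at $q$ and $\rho$, number the labels $\beta,\psi(c),\tau_C,\chi_C$ and the three families $F_1,F_2,F_3$ by $0,\ldots,D-1$. Put $Z=(\mu+1)D$ and take $q>2Z^2+Z$. There is an integer $t_0$ such that, modulo $q$,
\begin{equation}\label{digits}
2t\neq1\quad\text{and}\quad \qj\,(1,t')^T\notin\F_q\,(1,t)^T\qquad\text{for all }t,t'\in\{t_0,\ldots,t_0+Z-1\}.
\end{equation}
Indeed, the first condition excludes at most $Z$ residues $t_0$. The second fails for $t=t_0+a$ and $t'=t_0+b$ only if $(1,t_0)^T$ is an eigenvector of $L_{-a}\,\qj\,L_b$. This matrix is not scalar, because $\qj$ has trace zero, so each pair $(a,b)$ excludes at most two residues.

The item numbered $i$ receives the \emph{digit} $t_0+i$, and $\alpha$ receives the same digit as $\beta$. Denote the digits of the three families by $t_1,t_2,t_3$. The remaining conditions are as follows.

\begin{center}
{\renewcommand{\arraystretch}{1.2}
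\begin{tabular}{|c|c|c|}
\hline
label & at $q$ & at $\rho$\\
\hline
$\alpha,\beta,\psi(c),\tau_C,\chi_C$, with digit $t$ & $L_tB(d)$ & $B(d)$\\
$f\in F_i$, $i=1,2$ & $L_{t_i}B(i)$ & $B(i)$\\
$f\in F_3$ & $L_{t_3}B(2)H^{-1}$ & $B(2)H^{-1}$\\
\hline
\end{tabular}}
\end{center}

In the first row, $d\geq1$ may depend on the label, but it is the same at both primes. Each $F_i$ consists of \emph{all} elements of $\Gamma$ satisfying the stated conditions. It is finite, as its elements have bounded denominators.

We now make the remaining choices, in order.

\begin{enumerate}
\item Choose $M\geq1$ at least as large as the bound $n_0$ of Lemma~\ref{mix}, with $p_0=\ell$, for each of the following finitely many systems of conditions away from $\ell$: the conditions for $F_1$, and the conditions for $F_2$ with each of the sets at $q$ and $\rho$ replaced by a coset $XK$ contained in it.

\item Labels in the first row exist for every large $d$. Lemma~\ref{mix} with $p_0=q$ gives an element which meets all the requirements, except that it lies in $K$ at $\rho$. With $p_0=\rho$ it gives an element which lies in $B(d)$ at $\rho$, in $K$ at $q$, and in the right stabilizer of the required set at every other odd prime. Their product is as required.

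In this way choose $\beta$, the $\tau_C$, the $\chi_C$ and the $\psi(c)$ for $c\in A_0$. Let $Q$ be a common denominator of these $\psi(c)$. With this $Q$ and the given $n$, choose the other $\psi(c)$. Finally choose $\alpha=\beta\alpha_0$, where $\alpha_0$ is obtained by the same method with digit $t_2$, and with the sets required of $\alpha$ away from $q$ and $\rho$ translated by $\beta^{-1}$. By Lemma~\ref{depth}, $\alpha$ meets its requirements.

\item Let $N_0=\smat{1}{-1}{1}{-1}$, so that $N_0^2=0$. Put $c_0=1$. For each state $s\geq1$, use Theorem~\ref{strong} with $p_0=3$ to choose $c_s\in\Gamma$ which lies in $L_{sD}K$ at $q$, in $(I+\frac{s}{\rho}N_0)K$ at $\rho$, in $K'$ at $r$, and in $K$ at $\pi$, $5$ and $\ell$, and which is integral at all other primes greater than $3$.
\end{enumerate}

The alphabet $\Sigma$ is the set of edges. For an edge $a$ from $s$ to $s'$ with label $\lambda$ of digit $t$, put
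\[
\gamma_a=c_s\,\lambda\,c_{s'}^{-1},
\]
and call $t+sD$ the digit of $a$. We use $\alpha,\beta,\tau_C,\chi_C$ and $f$ also as names of the corresponding letters. Since the automaton is deterministic, two distinct letters have the same digit modulo $q$ only if they are $\alpha$ and $\beta$, or if they belong to the same family $F_i$.

Only the $\psi(c)$ with $c\notin A_0$ depend on $n$. The conditions on them are decidable, so they can be found by searching through $\Gamma$. The morphism $\psi$ is injective: at $q$, the image of a nonempty word has leading term $L_tE$, where $t$ identifies its first letter, which we may then cancel. Thus Lemma~\ref{dioph} applies. Property i) of Theorem~\ref{core} is clear from the first table.

For a word $w\in\Sigma^*$, count one \emph{break} for each pair of consecutive edges that do not meet, one if the first edge does not start at $0$, and one if the last edge does not end at $0$. A word without breaks is a closed path at $0$, and then $\gamma_w$ is the product of its labels. The next lemma includes property ii).

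\begin{lemma}\label{structure}
For $p\in\{q,\ell,r\}$, the depth $\delta_p(\gamma_w)$ is the sum of the depths of the letters of $w$. If $w$ begins with a letter of digit $t$, then the leading term of $\gamma_w$ at $q$ has column space $\F_q(1,t)^T$. Moreover,
\[
\delta_\rho(\gamma_w)=\delta_q(\gamma_w)+(\text{the number of breaks in }w).
\]
\end{lemma}

\begin{proof}
At $q$, the leading term of a letter of digit $t$ is the column $(1,t)^T$ times one of the rows $(1,0)$ and $(-1,2)$. By \eqref{digits}, each such row times each such column is nonzero, so Lemma~\ref{depth} applies. At $\ell$ and $r$ the leading terms are $I$, $E$ and $EH^{-1}$, all of whose products are nonzero.

At $\rho$, write $\gamma_w$ as the product of its labels, with a factor $c_s^{-1}c_{s'}$, $s\neq s'$, inserted at each break. This factor lies in $K(I+\frac{s'-s}{\rho}N_0)K$. It has depth $1$, and its leading term is a multiple of $N_0=(1,1)^T(1,-1)$. The labels have leading term $E$ or $EH^{-1}$, and no two inserted factors are adjacent. The product of all the leading terms is therefore nonzero. Finally, each label has the same depth at $\rho$ as at $q$.
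\end{proof}

\subsection{Constructing a relation}

\begin{lemma}\label{complete}
If $n\in\cK$, then $\gamma_w=\gamma_v\qi$ for some $v,w\in\Sigma^+$.
\end{lemma}

\begin{proof}
Take $\hat w\in\cL$ with $\psi(\hat w)$ integral at $S$. Begin $w$ with $\alpha$, followed by the accepting path of $\hat w$. At $r$ we have $\alpha\psi(\hat w)=gk$ with $k\in K'$. Append $\tau_C$ for $C=k^{-1}gK'$. The product now lies in $g^2K'$ at $r$, and in $Kg^mJK$ at $\pi$, where $m=|\hat w|$.

If at $\pi$ it equals $k_1g^mJk_2$ with $m\geq1$, append $\chi_C$ for $C=k_2^{-1}gK$. Since $Jg=g^{-1}J$, this lowers $m$ by one. Repeat until the product lies in $JK$ at $\pi$.

Put $v=\beta$ and $\Delta=\gamma_v^{-1}\gamma_w$. Then $\Delta$ is a product of at least three elements chosen in item~2, starting with $\alpha_0$. For some $d\geq3$ it has the following properties:
\begin{enumerate}
\item[(a)] it lies in $K'H$ at $r$ and in $KH$ at $\pi$ and $5$, and it is integral at every odd prime other than $q,\rho,\ell$;
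\item[(b)] it lies in $B(M)$ at $\ell$ and in $B(d)$ at $\rho$;
\item[(c)] it lies in $L_{t(d)}B(d)$ at $q$, where $t(d)=t_2$ for $d\geq3$ and $t(2)=t_3$.
\end{enumerate}
We show that, as long as $d\geq3$, we can append one letter to each word so that these properties hold for $d-1$.

By Lemma~\ref{depth}~ii), there are $X_q\in L_{t_2}B(2)$ at $q$ and $X_\rho\in B(2)$ at $\rho$ with
\[
X_q^{-1}\Delta\in L_{t(d-1)}B(d-2),\qquad X_\rho^{-1}\Delta\in B(d-2).
\]
By the choice of $M$, there is $f\in F_2$ which lies in $X_qK$ at $q$, in $X_\rho K$ at $\rho$, and in $\Delta B(M)\subseteq B(2M)$ at $\ell$. At $\ell$ we then have $\Delta^{-1}f\in B(M)$. Again by the choice of $M$, there is $f'\in F_1$ which lies in $\Delta^{-1}fB(M)\subseteq B(2M)$ at $\ell$.

Append $f$ to $v$ and $f'$ to $w$. The new quotient $f^{-1}\Delta f'$ lies in $B(M)$ at $\ell$, in $B(d-1)$ at $\rho$, and in
\[
L_{t(d-1)}B(d-2)L_{t_1}B(1)=L_{t(d-1)}B(d-1)
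\]
at $q$. Property (a) persists because $K$ and $K'$ are normal in $O$.

When $d=2$, properties (a)--(c) say precisely that $\Delta\qi^{-1}\in F_3$. Appending this letter to $v$ gives $\gamma_w=\gamma_v\qi$.
\end{proof}

\subsection{Excluding all other coincidences}

\begin{lemma}\label{sound}
If $v\neq w$ and $(x_v,z_v)=(x_w,z_w)$, then $n\in\cK$.
\end{lemma}

\begin{proof}
\textbf{i) The quaternions differ by a power of $\qi$.} We have $y_w=\pm y_v$. Replacing $\gamma_v$ by $\qj\gamma_v\qj$ changes the sign of $y_v$ and preserves $x_v$ and $z_v$. Hence $\gamma_w=\gamma_v\iota$ or $\gamma_w=\qj\gamma_v\qj\,\iota$, where $\iota\in\Gamma$ commutes with $\qi$. Thus $\iota=a+b\qi$ with $a^2+b^2=1$, and every prime dividing the denominators of $a$ and $b$ is congruent to $1$ modulo $4$. All our letters are integral at such primes, so $\iota\in\{\pm1,\pm\qi\}$.

It follows that $\delta_q(\gamma_v)=\delta_q(\gamma_w)$, so neither word is empty. The equality $\gamma_w=\qj\gamma_v\qj\,\iota$ is impossible by \eqref{digits}, as we see by comparing the column spaces of the leading terms at $q$. Therefore
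\begin{equation}\label{rel}
\gamma_w=\gamma_v\iota .
\end{equation}
Cancel the longest common prefix. Equation \eqref{rel} still holds, and the depths at $q$ show that both words are still nonempty.

\medskip\noindent\textbf{ii) The first letters are $\alpha$ and $\beta$.} By Lemma~\ref{structure} they have the same digit. Suppose that they are distinct elements $f,f'$ of one family $F_i$. At each of $q,\rho,\ell$ they have equal depth. At these primes, Lemma~\ref{structure} shows that removing an initial loop at $0$ from a word lowers its depth by exactly the depth of that loop. So $f^{-1}f'$ is integral at $q,\rho,\ell$ by Lemma~\ref{depth}~iii). It is also integral at the other odd primes and lies in $K$ at $5$. This contradicts \eqref{rigid}. After exchanging the words and inverting $\iota$ if necessary, we have $w=\alpha w'$ and $v=\beta v'$.

\medskip\noindent\textbf{iii) The prime $r$.} Call the letters $\alpha,\beta,\tau_C$ \emph{marked}. At $r$ all other letters lie in $K'$. Since $\delta_r(\gamma_w)=\delta_r(\gamma_v)\geq2$, the word $w'$ contains a marked letter. Splitting off a factor $g$ from the first one, we may write
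\[
\gamma_w=g\,k\,g\,Y,\qquad \gamma_v=g^2k'H^{-1}\gamma_{v'},\qquad k,k'\in K'.
\]
Here $Y$ is a product of matrices with leading terms $I$, $E$ or $EH^{-1}$, and it has positive depth if $w'$ contains a second marked letter. By \eqref{rel},
\[
Y=(g^{-1}k^{-1}g)\,k'H^{-1}\gamma_{v'}\iota\in KH^{-1}\gamma_{v'}\iota .
\]
In particular $\delta_r(Y)=\delta_r(\gamma_{v'})$. If this depth were positive, then the column space of $\lt(Y)$ would be spanned both by $e_1$ and by $H^{-1}e_1=-(1,1)^T$. So it is zero. Thus $v'$ contains no marked letter, and $w'$ contains exactly one. Also $Y$ and $\gamma_{v'}$ lie in $K$, so $\iota\equiv H\pmod r$, which means that $\iota=\qi$.

\medskip\noindent\textbf{iv) The prime $\pi$.} At $\pi$, the marked letters are integral, $\gamma_\alpha\in K$, and the other letters lie in $K$ or $B(1)$. So \eqref{rel} takes the form
\[
UYV=\beta\gamma_{v'}H,\qquad U\in B(m_1),\quad Y\in O,\quad V\in B(m_2),\quad \gamma_{v'}\in B(m_3),
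\]
where $m_3$ counts the letters of $v'$ with labels $\psi(c)$ or $\chi_C$. Suppose that $m_3>0$. The leading terms of $U^{-1}$ and $V^{-1}$ are $I$ or $I-E$, and we have $(JH^{-1})_{21}=-1$ and $H_{12}=-2$. Lemma~\ref{depth}~i) now gives both
\[
m_2=\delta_\pi(U^{-1}\beta\gamma_{v'})=m_1+m_3\qquad\text{and}\qquad m_1=\delta_\pi(\gamma_{v'}HV^{-1})=m_3+m_2,
\]
a contradiction. Hence all letters of $v'$ belong to $F_1\cup F_2\cup F_3$.

\medskip\noindent\textbf{v) The prime $\rho$.} The word $v$ thus has no breaks, and $\gamma_v$ is integral at $S$. By \eqref{rel}, $\gamma_w$ has the same depth as $\gamma_v$ at every odd prime. So $\gamma_w$ is integral at $S$, and $w$ has no breaks by Lemma~\ref{structure}. Since $w'$ contains only one marked letter, $w$ consists of $\alpha$, an accepting path for some $\hat w\in\cL$, a letter $\tau_C$, and loops at $0$. All labels outside the accepting path are integral at $S$. Hence so is $\psi(\hat w)$, and $n\in\cK$ by Lemma~\ref{dioph}.
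\end{proof}

Lemmas~\ref{complete} and~\ref{sound} complete the proof of Theorem~\ref{core}. From now on $k_0=|\Sigma|$.

\section{Injectivity and ambiguity for QFA with radicals}\label{sec-main}

\begin{theorem}\label{main}
The injectivity and ambiguity problems are undecidable, and in fact $\Pi^0_1$-complete, for two-state QFA over an alphabet of size $k_0$. This holds when the unitary matrices have entries in $\Q(\ii)$, the projection is $P=\mathrm{diag}(1,0)$ and the initial vector is $u=(\sqrt3/2,1/2)^T$.
\end{theorem}

\begin{proof}
The usual representation
\[
\Phi(a+b\qi+c\qj+d\qk)=\mat{a+b\ii}{c+d\ii}{-c+d\ii}{a-b\ii}
\]
embeds $\Gamma$ in the unitary matrices over $\Q(\ii)$. Given $n$, take the quaternions of Theorem~\ref{core} and put $X_a=\Phi(\gamma_a^{-1})$. Reading $w$ applies the matrix $\Phi(\gamma_w)^{-1}$. Since $P=\frac12(I-\ii\Phi(\qi))$,
\begin{align*}
\qfa(w)=u^T\Phi(\gamma_w)P\,\Phi(\gamma_w)^{-1}u
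&=\frac12+\frac12\,u^T\mat{x_w}{z_w-\ii y_w}{z_w+\ii y_w}{-x_w}u\\
&=\frac12+\frac{x_w+\sqrt3\,z_w}{4}.
\end{align*}
This number determines the rational pair $(x_w,z_w)$. So if $n\notin\cK$, then $\qfa$ is injective, and hence unambiguous. If $n\in\cK$, then $\gamma_w=\gamma_v\qi$ for two nonempty words. They give different matrices but the same point of the sphere, so $\qfa$ is neither injective nor unambiguous.
\end{proof}

\begin{corollary}\label{three}
Both problems are undecidable for three-state QFA over $k_0$ letters with rational orthogonal matrices, a rational projection and a fixed real algebraic initial vector.
\end{corollary}

\begin{proof}
On the span of $\qi,\qj,\qk$, let $X_a$ be the rotation $\vartheta\mapsto\gamma_a^{-1}\vartheta\gamma_a$, let $P$ project onto $\qi$, and let $u=(1,\sqrt2,\sqrt3)^T/\sqrt6$. Then
\[
\qfa(w)=\tfrac16\bigl(x_w+\sqrt2\,y_w+\sqrt3\,z_w\bigr)^2 .
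\]
This determines $(x_w,y_w,z_w)$ up to a common sign, and the sign is fixed by $x_w\equiv1\pmod5$, which follows from Theorem~\ref{core}~i). Conclude as before, noting that $\gamma_v$ and $\gamma_v\qi$ give different rotations.
\end{proof}

\begin{remark}
These numbers of states are optimal for injectivity. A one-state QFA has a constant acceptance probability. It is never injective, and it is unambiguous exactly when every $X_a$ equals $1$.

A real two-state QFA with two letters $a,b$ is never injective, because $X_a^2$ and $X_b^2$ are plane rotations and so commute. With one letter, it can be injective only if $P$ has rank one and $X_a$ is a rotation of infinite order. In that case $2\qfa(a^m)-1=\operatorname{Re}(\zeta\lambda^m)$ for computable algebraic numbers $\zeta,\lambda$ of modulus one. Injectivity then fails exactly when $\lambda^m=\zeta^{-2}$ for some $m\geq1$. This is an instance of the orbit problem, which is decidable \cite{KL86}.
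\end{remark}

The constant $k_0$ is much larger than the $17$ letters of \cite{BH21}. With four states, a direct argument improves both parameters of that paper at once. It replaces the direct sum used there by left and right multiplication of quaternions.

\begin{theorem}\label{thirteen}
Injectivity is undecidable for four-state QFA over $13$ letters with rational orthogonal matrices, a rational projection and a fixed real algebraic initial vector.
\end{theorem}

\begin{proof}
Cassaigne and Nicolas \cite[Section 7]{CN12} proved that it is undecidable whether a morphism $(h,h')$ from the free monoid on $13$ letters to $\{0,1\}^*\times\{0,1\}^*$ is injective. The quaternions $(3+4\qi)/5$ and $(3+4\qj)/5$ generate a free group of rank two \cite{Sw94,BP08}, which contains a free group of rank four. Let $\varphi$ send $0,1$ to two elements of a basis of the latter, and let $\varphi'$ send them to the other two.

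Let $X_a$ be the map $\vartheta\mapsto\varphi(h(a))^{-1}\,\vartheta\,\varphi'(h'(a))$ on the quaternions, let $P$ project onto $1$, and let $u=(1,\sqrt2,\sqrt3,\sqrt5)^T/\sqrt{11}$. Then
\[
\qfa(w)=\bigl\langle\varphi(h(w))\,\varphi'(h'(w))^{-1},\,u\bigr\rangle^2 .
\]
The coordinates of $u$ are linearly independent over $\Q$, so $\qfa(w)$ determines $\varphi(h(w))\varphi'(h'(w))^{-1}$ up to sign. As $-1$ does not belong to a free group, it determines this element itself, whose reduced word displays $h(w)$ and $h'(w)$. Thus $\qfa$ is injective if and only if $(h,h')$ is.
\end{proof}

\section{Injectivity for rational QFA}\label{sec-rat}

The number $\sqrt3$ in Theorem~\ref{main} serves only to separate $x_w$ from $z_w$. In \cite{BH21}, radicals are removed by evaluating an injective polynomial of high degree, which is the source of the large dimension. We instead take a rational linear combination of $x_w$ and $z_w$ whose coefficients change as the word is read, and whose denominators grow faster than those of $x_w$ and $z_w$.

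\begin{theorem}\label{rational}
The injectivity and ambiguity problems are undecidable for four-state QFA over $k_0$ letters with rational orthogonal matrices, $P=\mathrm{diag}(1,1,0,0)$ and $u=(1,0,0,0)^T$.
\end{theorem}

\begin{proof}
Take the quaternions of Theorem~\ref{core}. Let $R$ be a common denominator of their coordinates which is prime to $5$, and choose $C\in\N$ with $5^C>2R$. Write $d(w)=\delta_q(\gamma_w)$. This function is additive, and $d(w)\geq|w|$. Put $\omega=((3+4\qj)/5)^C$, and let $X_a$ be the rational orthogonal map $\vartheta\mapsto\gamma_a^{-1}\vartheta\,\omega^{d(a)}$ on the quaternions. The state after reading $w$ is $\gamma_w^{-1}\omega^{d(w)}$.

Every unit quaternion $\vartheta$ satisfies $2\|P\vartheta\|^2-1=\langle\vartheta\qi\vartheta^{-1},\qi\rangle$. Also $\omega^d\,\qi\,\omega^{-d}=\omega^{2d}\qi$ and $\qj\qi=-\qk$. Putting
\[
\lambda=\Bigl(\frac{3+4\ii}{5}\Bigr)^{2C}=\Bigl(\frac{2+\ii}{2-\ii}\Bigr)^{2C},\qquad \zeta_w=x_w+\ii z_w,
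\]
we obtain
\begin{equation}\label{pack}
4\qfa(w)-2=2\bigl\langle\omega^{2d(w)}\qi,\ \gamma_w\qi\gamma_w^{-1}\bigr\rangle=\lambda^{d(w)}\zeta_w+\lambda^{-d(w)}\overline{\zeta_w}.
\end{equation}

If $n\in\cK$, take $v,w$ with $\gamma_w=\gamma_v\qi$. Then $d(v)=d(w)$ and $\zeta_v=\zeta_w$, so $\qfa(v)=\qfa(w)$. The two words lead to different states, and hence give different matrices.

Now let $n\notin\cK$, and suppose that $\qfa(v)=\qfa(w)$. By Theorem~\ref{core}~i) we have $\zeta_w\equiv1\pmod5$. So the valuation of \eqref{pack} at the Gaussian prime $2-\ii$ is $-2Cd(w)$, and therefore $d(v)=d(w)=d$, say. If $d=0$, both words are empty. Otherwise \eqref{pack} gives
\[
\zeta_w-\zeta_v=-\lambda^{-2d}\,\overline{(\zeta_w-\zeta_v)} .
\]
Thus the Gaussian integer $R^{2d}(\zeta_w-\zeta_v)$ is divisible by $(2-\ii)^{4Cd}$, which has modulus $5^{2Cd}$. Its own modulus is at most $2R^{2d}<5^{2Cd}$, so it is zero. Hence $v=w$ by Theorem~\ref{core}~iv), and $\qfa$ is injective and unambiguous.
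\end{proof}

\section{Conclusion}

For QFA with algebraic amplitudes, injectivity becomes undecidable at exactly two states in the complex case and at exactly three states in the real case. In both cases the only radicals are in a fixed initial vector, and four real states suffice with no radicals at all.

We have not settled the case of two or three states with all amplitudes in $\Q(\ii)$. Our argument separates words by two coordinates of a point of the sphere, whereas a two-state automaton of this kind reveals only one rational linear form in the coordinates. Nor does our method give a small alphabet for two states, since the families $F_i$ must be large enough for every choice made in Lemma~\ref{complete}.

\begin{open}
Is injectivity decidable for two-state QFA with all amplitudes in $\Q(\ii)$? Is it decidable for two-state QFA with algebraic amplitudes over a binary alphabet?
\end{open}

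\end{document}
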